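# Milnor invariants and twisted Whitney towers, without splitting or gropes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conant, Schneiderman and Teichner proved that the first non-vanishing Milnor invariants of a link are computed by the intersection invariant of a twisted Whitney tower that it bounds. We give a short, self-contained proof in which no disk of the tower is moved. A 3-torus around each Whitney circle gives three commutator relations. These compute meridians going up the tower and longitudes coming down, and the formula follows from a telescoping sum. The proof also covers Cha's extension to rational homology balls.

## 1. Introduction

We give a new proof of the following theorem. The notation is recalled in Section 2.

**Theorem.** *Let $M$ be $B^4$, or any rational homology 4-ball with boundary $S^3$. Suppose that a framed link $L\subset S^3$ bounds a twisted Whitney tower $T\subset M$ of order $n\ge0$. Then $\mu_k(L)=0$ for $k<n$, and*
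$$\mu_n(L)=\eta_n\big(\tau_n^\infty(T)\big)\in\mathsf D_n .$$

For $M=B^4$ this is the main theorem of Conant, Schneiderman and Teichner [CST, Theorems 1 and 6]. The extension to rational homology balls is due to Cha [Cha, Theorem 3.1]. The identity holds over $\mathbb Z$, and repeated indices are allowed.

**Previous proofs.** I know of two proofs of the full statement.

- The proof in [CST] first *splits* the tower by twisted finger moves, using [CST2]. It converts the result into a twisted capped grope by surgeries and Whitney moves, keeping track of trees and signs. It then extends Krushkal–Teichner grope duality [KT] in order to apply Dwyer's theorem [Dw]. The longitudes are computed separately in the order zero, framed and twisted cases.
- Cha's proof, the simpler of the two, avoids gropes. It normalizes the tower by boundary twists and splitting. It then proves a Milnor-type theorem computing the lower central quotients of the complement, and uses commutator calculus in that complement.

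For framed towers, Schneiderman and Teichner treated the rational case in [ST1] and the case of non-repeating indices in [ST2].

**What is new.** The contribution is the proof, which is simpler in four ways.

1. It needs no geometric preparation: no splitting, boundary twists, Whitney moves or gropes. Each disk may have any number of intersections, self-intersections and twists.
2. All the relations at a Whitney disk, with their signs, come from the three coordinate 2-tori of one 3-torus (Lemma 1).
3. One recursion covers the order zero, framed and twisted cases (Lemma 2). Summing it over the disks gives the formula, so individual trees never have to be followed through the tower.
4. The lower central quotients of the complement need not be computed. One injectivity statement suffices, and it has a short direct proof (Lemmas 3 and 4).

No lemma about Whitney towers is quoted, and neither Dwyer's theorem nor Milnor's presentation of the link group is used. Besides elementary algebraic topology, we use two textbook facts, both stated in Section 5.

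**Borrowed ideas.** Computing the longitudes in a 4-dimensional complement is the strategy of [CST]. Doing the commutator calculus on the Whitney disks themselves is the approach of [Cha]; see also [ST2]. The first relation in Lemma 1 is the familiar Clifford torus relation, and the 3-torus is the one surrounding a Montesinos twin [Mo]. The lifting argument in Lemma 4 is the standard mechanism behind the theorems of Stallings [St] and Dwyer [Dw].

## 2. Definitions

Manifolds are smooth and oriented, and boundaries are oriented outward normal first. A *meridian* of a surface in $M$ is the boundary of a small normal disk meeting the surface positively.

We write $[g,h]=ghg^{-1}h^{-1}$. The lower central series of a group $\Gamma$ is $\Gamma_1=\Gamma$, $\Gamma_{k+1}=[\Gamma,\Gamma_k]$. Commutators make $\operatorname{gr}\Gamma=\bigoplus_k\Gamma_k/\Gamma_{k+1}$ a Lie ring generated in degree one.

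### Milnor invariants

Let $\mathsf L=\bigoplus_k\mathsf L_k$ be the free Lie ring on $X_1,\dots,X_m$. Let $\mathsf D_n$ be the kernel of the bracket $\mathsf L_1\otimes\mathsf L_{n+1}\to\mathsf L_{n+2}$.

Let $L=L_1\cup\dots\cup L_m$ and $G=\pi_1(S^3\setminus L)$. Sending $X_i$ to the $i$th meridian defines a surjection $\mathsf L\to\operatorname{gr}G$. The longitudes are the push-offs given by the framing. The condition "$\mu_k(L)=0$ for $k<n$" means that all longitudes lie in $G_{n+1}$. In that case $\mathsf L_{n+1}\to G_{n+1}/G_{n+2}$ is an isomorphism [Mi], a fact that our proof also recovers for the links in the theorem. If $\mu_n^i\in\mathsf L_{n+1}$ corresponds to the $i$th longitude, then
$$\mu_n(L)=\sum_i X_i\otimes\mu_n^i .$$

### Trees

Trees are unitrivalent, with a cyclic order at each trivalent vertex and leaves labelled in $\{1,\dots,m\}$. A rooted tree has one further, unlabelled, univalent vertex. Rooted trees are identified with formal bracketings, where $(I,J)$ has the cyclic order $(I,J,\text{root})$. A rooted tree $I$ thus determines a bracket $X_I\in\mathsf L$.

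Gluing the roots of $I$ and $J$ gives an unrooted tree $\langle I,J\rangle$, and
$$\langle (I,J),K\rangle=\langle I,(J,K)\rangle=\langle J,(K,I)\rangle. \tag{1}$$

For a leaf $v$ of an unrooted tree $t$, let $\ell(v)$ be its label and $B_v(t)$ the bracket obtained by taking $v$ as the root. For each rooted tree $J$ there is also a formal symbol $J^\infty$. Define
$$\eta(t)=\sum_v X_{\ell(v)}\otimes B_v(t),\qquad \eta(J^\infty)=\tfrac12\,\eta\langle J,J\rangle ,$$
and extend linearly. The part with values in $\mathsf L_1\otimes\mathsf L_{n+1}$ is denoted $\eta_n$.

### Towers

A Whitney tower $T$ is a finite family of oriented immersed disks in $M$. We also write $T$ for their union. It starts with properly immersed disks $D_i$ with $\partial D_i=L_i$.

Every other disk $U$ is a *Whitney disk*. It pairs a positive and a negative intersection point of two earlier disks $A$ and $B$, possibly equal. Its boundary, the *Whitney circle*, consists of two *Whitney arcs* $\alpha\subset A$ and $\beta\subset B$ and changes sheets at the two points. Near this circle the tower has the standard form (see [FQ, §1.4] or [Sch, §§1.3–1.4]), which we write in coordinates in Section 3.

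Whitney circles are disjointly embedded and contain no other intersection points. All remaining singularities are transverse double points of the interiors of the disks, called *unpaired points*.

We say that $U$ has *type* $(A,B)$, with the names chosen so that the oriented circle $\partial U$ runs along $\alpha\subset A$ from the positive point to the negative point. Assign rooted trees by $t_{D_i}=i$ and $t_U=(t_A,t_B)$. This is the orientation convention of [CST, §2.5] and [Cha, §2.2].

The *degree* $|W|$ of a disk $W$ is the number of labelled leaves of $t_W$, which is its order plus one. Write $X_W=X_{t_W}\in\mathsf L_{|W|}$. Thus
$$|U|=|A|+|B|,\qquad X_U=[X_A,X_B].$$

The normal bundle of each disk $W$ has a preferred section over $\partial W$. For $D_i$ it is the framing of $L_i$. For a Whitney disk it is the *Whitney section*, which is tangent to $A$ along $\alpha$ and normal to $B$ along $\beta$. The *twisting* $\omega(W)\in\mathbb Z$ is the relative Euler number of this section.

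**Throughout, put $N=n+2$.** A twisted Whitney tower of order $n$ satisfies
$$|V|+|W|\ge N\ \text{ at each unpaired point } p\in V\cap W,\qquad 2|W|\ge N\ \text{ if }\omega(W)\neq0. \tag{2}$$
This is all we use about its order. Its intersection invariant is
$$\tau_n^\infty(T)=\sum_{\substack{p\in V\cap W\text{ unpaired}\\ |V|+|W|=N}}\epsilon_p\,\langle t_V,t_W\rangle+\sum_{2|W|=N}\omega(W)\,t_W^\infty ,$$
where $\epsilon_p$ is the sign of $p$. We treat this as a formal sum. In Section 6 we check that $\eta_n$ respects the relations that [CST] imposes on such sums.

We may forget all disks of degree at least $N$. Their intersections and twistings do not contribute to $\tau_n^\infty$. The points that become unpaired satisfy (2), and their contributions cancel in pairs. So from now on $1\le|W|<N$ for every disk $W$.

## 3. Loops in the complement

Put $E=M\setminus T$ and $\pi=\pi_1(E)$. Let $x_W$ be a meridian of the disk $W$. It is well defined up to free homotopy in $E$.

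Extend the preferred section over $W$ so that it has exactly $|\omega(W)|$ zeros. Take these to be transverse, of the same sign as $\omega(W)$, and away from the singularities of $T$. In the interior of the domain of $W$ choose small disjoint disks, called *holes*, as follows:

- one around each preimage of an unpaired point;
- one around each zero of the section;
- one around each Whitney arc.

Remove the interiors of the holes from $W$. If $W$ is a Whitney disk, also remove a thin collar of its boundary. A short push along the section moves the remaining planar surface into $E$.

Let $y_W$ be the pushed-off outer boundary. For a hole $h$, let $c_h$ be the push-off of $\partial h$, which we call the *rim* of $h$. Then $y_{D_i}$ is the longitude of $L_i$. Since the surface is planar,
$$y_W\text{ is a product of conjugates of the rims } c_h,\text{ one for each hole } h\subset W. \tag{3}$$

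A hole of either of the first two kinds pushes off to a disk that meets $T$ transversely in one point. Its rim is therefore $x_V^{\epsilon_p}$ at an unpaired point $p$ where $W$ crosses $V$, and $x_W^{\epsilon}$ at a zero of sign $\epsilon$. The following lemma identifies the remaining rims.

**Lemma 1.** *Let $U$ be a Whitney disk of type $(A,B)$. Let $c_\alpha$ and $c_\beta$ be the rims around its arcs $\alpha\subset A$ and $\beta\subset B$. For suitable basings of the loops on the right, there are free homotopies in $E$*
$$x_U\simeq[x_A,x_B],\qquad c_\alpha\simeq[x_B,y_U],\qquad c_\beta\simeq[y_U,x_A].$$

*Proof.* **The model.** In the unit sphere $S^4\subset\mathbb R\times\mathbb C^2$, with coordinates $(u,z,w)$, put
$$A_0=\{z=0\},\qquad B_0=\{w=0\},\qquad U_0=\{z,w\in\mathbb R_{\ge0}\}.$$
The spheres $A_0$ and $B_0$ meet at the poles $u=\pm1$, and $U_0$ is the standard Whitney disk pairing these points. The usual three-dimensional picture is the slice $\operatorname{Im}z=0$.

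Identify a neighbourhood of $\partial U$ in $(M,T)$ with a neighbourhood $O$ of $\partial U_0$ in $(S^4,A_0\cup B_0\cup U_0)$. The Whitney section is $\partial/\partial(\operatorname{Im}w)$. Only a collar of $U$ is involved, so its twisting and interior intersections play no role.

Using the reflections $u\mapsto-u$, $z\mapsto\bar z$ and $w\mapsto\bar w$, arrange that $u=1$ is the positive point, and that near it $A$ is oriented by $w$ and $B$ by $z$. Then $M$ has the orientation of $\mathbb C^2$ there.

**The 3-torus.** Let $\gamma(\psi)=(u(\psi),r(\psi),s(\psi))$, with $r,s>0$, be a circle in $U_0$ that is close and parallel to $\partial U$ and has the same orientation. Consider the 3-torus
$$(\theta,\varphi,\psi)\longmapsto\big(u(\psi),\ r(\psi)e^{i\theta},\ s(\psi)e^{i\varphi}\big).$$
It misses $A_0\cup B_0$, and it meets $U_0$ in the circle $K_U=\{\theta=\varphi=0\}$.

Divide the $\psi$-circle into an open arc $a$ running along $\alpha$, an open arc $b$ running along $\beta$, and two short arcs near the poles. For small $\delta>0$ put
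$$K_A=\{\psi\in a,\ |\varphi|>2\delta\},\qquad K_B=\{\psi\in b,\ |\theta|>2\delta\},$$
where $|\cdot|$ is angular distance from $0$. Rotation in $\theta$ fixes $\alpha$, and rotation in $\varphi$ fixes $\beta$. So if $\delta$ and the short arcs are small and $\gamma$ is close enough to $\partial U$, the complement of $K_U\cup K_A\cup K_B$ in the 3-torus lies in $O\setminus T\subset E$.

Take the base point $(\delta,\delta,\psi_0)$, with $\psi_0$ inside the short arc at the positive pole. The $\theta$-, $\varphi$- and $\psi$-circles through it lie in $E$ and represent $x_A$, $x_B$ and $y_U$ respectively. For the last one, note that it is a push-off of $\gamma$ in a direction whose $\operatorname{Im}w$ component is always positive. That direction is homotopic to the Whitney section.

Each coordinate 2-torus through the base point meets exactly one of $K_U$, $K_A$, $K_B$, in a point or an open rectangle. In a torus oriented by an ordered pair of coordinates, the loop around such a puncture is the commutator of the two coordinate circles, in that order. It remains to identify the three loops.

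*The torus $\psi=\psi_0$.* The puncture is a transverse intersection with $U$. Since $\partial U$ leaves the positive pole along $\alpha=\{r=0\}$, the disk $U$ is oriented there by $(s,r)$. The orientation $(r,\theta,s,\varphi)$ of $M$ equals $(s,r,\theta,\varphi)$. Hence $(\theta,\varphi)$ is the positive normal orientation of $U$, and $x_U\simeq[x_A,x_B]$.

*The torus $\theta=\delta$.* The missing rectangle is a parallel copy of the complement in $A_0$ of a small disk around $\alpha$. This small disk consists of two polar caps joined by a thin strip, and we may take it as the hole. The copy is pushed off in the constant $z$-direction $e^{i\delta}$, which extends over the hole. A nonvanishing normal field on a disk is unique up to homotopy, so the boundary of the rectangle is the rim $c_\alpha$.

Along $\alpha$ near the positive pole, $\psi$ increases with $s$, so $(\psi,\varphi)$ orients $A$. The hole and the rectangle lie on opposite sides of their common boundary. Thus $c_\alpha$ bounds the rectangle with the opposite orientation $(\varphi,\psi)$, and $c_\alpha\simeq[x_B,y_U]$.

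*The torus $\varphi=\delta$.* In the same way, the boundary of the rectangle is $c_\beta$. Along $\beta$ near the positive pole, $\psi$ decreases as $r$ increases, so $(\theta,\psi)$ orients $B$. Thus $c_\beta$ bounds the rectangle oriented by $(\psi,\theta)$, and $c_\beta\simeq[y_U,x_A]$. ∎

## 4. Meridians go up, longitudes come down

Let $\Phi$ be the composite $\mathsf L\to\operatorname{gr}G\to\operatorname{gr}\pi$. For a loop $g$ in $E$ and $\xi\in\mathsf L_k$, write $g\equiv_k\xi$ if $g\in\pi_k$ and its class modulo $\pi_{k+1}$ is $\Phi(\xi)$.

Conjugation acts trivially on $\operatorname{gr}\pi$, so this relation depends only on the free homotopy class of $g$. Under it, products correspond to sums and commutators to brackets. Any $g\in\pi_{k+1}$ satisfies $g\equiv_k0$.

Define $Y_W\in\mathsf L_{N-|W|}$ by downward recursion on $|W|$:
$$Y_W=\sum_{\text{holes }h\subset W}C_h, \tag{4}$$
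where $C_h\in\mathsf L_{N-|W|}$ is given by the following table. The middle column records the results of Section 3.

| The hole $h\subset W$ surrounds | Rim $c_h$ | $C_h$ |
|---|---|---|
| an unpaired point $p$, where $W$ crosses $V$ | $x_V^{\epsilon_p}$ | $\epsilon_pX_V$ if $\lvert V\rvert+\lvert W\rvert=N$, otherwise $0$ |
| a zero of sign $\epsilon$ | $x_W^{\epsilon}$ | $\epsilon X_W$ if $2\lvert W\rvert=N$, otherwise $0$ |
| the arc $\alpha$ of a disk $U$ of type $(W,B)$ | $[x_B,y_U]$ | $[X_B,Y_U]$ |
| the arc $\beta$ of a disk $U$ of type $(A,W)$ | $[y_U,x_A]$ | $[Y_U,X_A]$ |

In the last two rows $|U|>|W|$, so the recursion is well founded. The degrees are correct because $|U|=|A|+|B|$ for a disk of type $(A,B)$.

**Lemma 2.** *For every disk $W$ and every hole $h\subset W$,*
$$x_W\equiv_{|W|}X_W,\qquad c_h\equiv_{N-|W|}C_h,\qquad y_W\equiv_{N-|W|}Y_W .$$

*Proof.* The first statement holds for the $D_i$ by definition. It follows for all disks by upward induction, using $x_U\simeq[x_A,x_B]$.

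We prove the other two together by downward induction on $|W|$. In the first two rows of the table, the statement about $c_h$ follows from the first statement and (2). Indeed, the meridian that occurs has degree at least $N-|W|$, and it contributes zero when its degree is larger. In the last two rows, it follows from the first statement and the inductive hypothesis for $y_U$. Now (3) gives the statement about $y_W$. ∎

## 5. The map $\Phi$ is injective below degree $N$

For a hole $h\subset W$, let $\mathbb T_h\subset E$ be the normal circle bundle of $W$ over $\partial h$. It is a torus whose fundamental group is generated by a meridian $x_W$ and the rim $c_h$.

**Lemma 3.** *The tori $\mathbb T_h$ span $H_2(E;\mathbb Q)$.*

*Proof.* Use rational coefficients. Let $Z$ be the disjoint union of the Whitney circles and the unpaired points. Then $\Sigma=T\setminus Z$ is a properly embedded oriented surface in $M\setminus Z$, with complement $E$. The exact sequence of the pair $(M\setminus Z,E)$ and the Thom isomorphism give an exact sequence
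$$H_1(\Sigma)\longrightarrow H_2(E)\longrightarrow H_2(M\setminus Z).$$
The first map takes a loop to the normal circle bundle over it. Each component of $\Sigma$ is a disk with finitely many disjoint arcs and points removed, so the loops $\partial h$ span $H_1(\Sigma)$. It therefore suffices to show that the second map is zero.

A 2-cycle $c$ in $E$ bounds a 3-chain $e$ in $M$. By duality, $H_3(M,M\setminus Z)\cong H^1(Z)$, and the class of $e$ is determined by its intersection numbers with the Whitney circles. These are
$$e\cdot\partial U=\pm\,c\cdot U=0,$$
because $c$ misses $U$. Hence $[e]=0$, and its boundary $[c]$ vanishes in $H_2(M\setminus Z)$. ∎

We now use two textbook facts.

**(a)** The natural map from the free Lie ring $\mathsf L$ to the free associative algebra $\mathbb Q\langle X_1,\dots,X_m\rangle$ is injective [Se, Part I, Ch. IV].

**(b)** Let $\widetilde Q\to Q$ be a central extension with kernel $C$, and let $K$ be a connected manifold. A homomorphism $\pi_1K\to Q$ has an obstruction class in $H^2(K;C)$, natural in $K$, which vanishes exactly when the homomorphism lifts to $\widetilde Q$. This class is the pull-back of the extension class [Br, §IV.3]; recall that $H^2(\pi_1K;C)\to H^2(K;C)$ is injective.

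**Lemma 4.** *The map $\Phi:\mathsf L_k\to\pi_k/\pi_{k+1}$ is injective for $k<N$.*

*Proof.* Let $\mathfrak m$ be the ideal of series without constant term in $\mathbb Q\langle\langle X_1,\dots,X_m\rangle\rangle$. Put $Q(k)=(1+\mathfrak m)/(1+\mathfrak m^k)$. For $f\in\mathfrak m^i$ and $g\in\mathfrak m^j$ we have
$$[1+f,1+g]\equiv1+fg-gf\pmod{\mathfrak m^{i+j+1}}. \tag{5}$$
In particular, the $k$th lower central subgroup of $Q(k)$ is trivial.

Define $\rho:\pi\to Q(2)$ by $\rho(g)=1+\sum_i\operatorname{lk}(g,D_i)X_i$. Here $\operatorname{lk}(g,D_i)$ is the intersection number of $D_i$ with a rational 2-chain in $M$ bounded by $g$. It is well defined because $M$ is a rational homology ball. We have $\rho(x_{D_i})=1+X_i$.

Suppose that $\rho$ has been lifted to $Q(k)$, where $2\le k<N$. The extension $Q(k+1)\to Q(k)$ is central, and its kernel $C=\mathfrak m^k/\mathfrak m^{k+1}$ is a rational vector space. So the obstruction to lifting again lies in
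$$H^2(E;C)=\operatorname{Hom}\big(H_2(E;\mathbb Q),C\big).$$
By Lemma 3 and naturality, it vanishes if the restriction of $\rho$ to each $\pi_1(\mathbb T_h)$ lifts.

By Lemma 2, the two generators of $\pi_1(\mathbb T_h)$ map into $\pi_d$ and $\pi_{N-d}$, where $h\subset W$ and $d=|W|$. A surjection of groups is surjective on each lower central subgroup. Their images under $\rho$ therefore have lifts in $Q(k+1)_d$ and $Q(k+1)_{N-d}$. These lifts commute, since $Q(k+1)_N=1$. So they define a lift on $\pi_1(\mathbb T_h)$.

By induction we obtain $\rho:\pi\to Q(N)$. For $k<N$ it induces a map $\pi_k/\pi_{k+1}\to\mathfrak m^k/\mathfrak m^{k+1}$. By (5), the composite of $\Phi$ with this map is the natural map in (a), which is injective. ∎

## 6. Proof of the theorem

**The longitudes.** The map $\Phi$ factors as
$$\mathsf L_k\twoheadrightarrow G_k/G_{k+1}\longrightarrow\pi_k/\pi_{k+1}.$$
By Lemma 4, for $k\le n+1$ the first map is an isomorphism and the second is injective.

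By Lemma 2, the $i$th longitude satisfies $y_{D_i}\equiv_{n+1}Y_{D_i}$. In particular, it maps into $\pi_{n+1}$. Applying injectivity successively for $k=1,\dots,n$ shows that it lies in $G_{n+1}$. Injectivity for $k=n+1$ then gives $\mu_n^i=Y_{D_i}$. Hence $\mu_k(L)=0$ for $k<n$, and
$$\mu_n(L)=\sum_iX_i\otimes Y_{D_i}. \tag{6}$$

**The telescoping sum.** For each rooted tree $I$ define an additive map $S_I:\mathsf L\to\mathsf L_1\otimes\mathsf L$ by
$$S_i(Y)=X_i\otimes Y,\qquad S_{(I,J)}(Y)=S_I([X_J,Y])+S_J([Y,X_I]). \tag{7}$$
By (1) and induction on $I$, the element $S_I(X_K)$ is the part of $\eta\langle I,K\rangle$ contributed by the leaves of $I$. Therefore
$$\eta\langle I,K\rangle=S_I(X_K)+S_K(X_I),\qquad \eta(J^\infty)=S_J(X_J). \tag{8}$$

Write $S_W=S_{t_W}$. Apply $S_W$ to (4) and sum over all disks:
$$\sum_WS_W(Y_W)=\sum_W\sum_{h\subset W}S_W(C_h).$$
By (7) and (8), the terms on the right group as follows.

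- The two holes at an unpaired point $p\in V\cap W$ give $\epsilon_p\,\eta\langle t_V,t_W\rangle$ if $|V|+|W|=N$, and zero otherwise.
- The zeros on $W$ give $\omega(W)\,\eta(t_W^\infty)$ if $2|W|=N$, and zero otherwise.
- The two arcs of a Whitney disk $U$ of type $(A,B)$ give $S_A([X_B,Y_U])+S_B([Y_U,X_A])=S_U(Y_U)$.

The terms of the last kind cancel the Whitney disk terms on the left. What remains is
$$\sum_iX_i\otimes Y_{D_i}=\eta_n\big(\tau_n^\infty(T)\big).$$
Together with (6), this is the required formula.

**The target and domain of $\eta_n$.** By (7), the Jacobi identity and induction, the bracket map sends $S_I(Y)$ to $[X_I,Y]$. By (8), it then sends $\eta\langle I,K\rangle$ and $\eta(J^\infty)$ to zero. So $\eta_n$ takes values in $\mathsf D_n$.

In [CST], $\tau_n^\infty(T)$ is taken in a group $\mathcal T_n^\infty$ defined by the antisymmetry and IHX relations on unrooted trees, together with the following:

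- for odd $n$, the relations $\langle i,(J,J)\rangle=0$;
- for even $n$, the relations $(-J)^\infty=J^\infty$ and $2J^\infty=\langle J,J\rangle$, and the relation $I^\infty=H^\infty+X^\infty-\langle H,X\rangle$ for each Jacobi relation $I=H-X$.

Rooting at any fixed leaf turns antisymmetry and IHX into identities in $\mathsf L$, so $\eta_n$ respects them. It respects $2J^\infty=\langle J,J\rangle$ by definition. Twice each of the other relations is a consequence of these three, and $\mathsf L_1\otimes\mathsf L_{n+1}$ is torsion-free. So $\eta_n$ is well defined on $\mathcal T_n^\infty$, and the theorem holds exactly as stated in [CST]. ∎

**Example.** The Whitehead link bounds an order 2 tower with a single Whitney disk $U$, of type $(D_1,D_2)$ and twisting $1$, and no unpaired points [CST, §1.4]. Here $N=4$, and the only hole in $U$ surrounds a zero, so $Y_U=[X_1,X_2]$. One more step of (4) gives
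$$\mu_2(L)=X_1\otimes[X_2,[X_1,X_2]]+X_2\otimes[[X_1,X_2],X_1].$$
The factor $\tfrac12$ in $\eta(J^\infty)$ reflects the fact that a double point makes two holes, while a twist makes one.
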